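# Tricritical Lines of the Liquid-Gas Transition in a Binary Bose Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ground state of an attractive Bose mixture, liquid-gas coexistence ends at two quantum critical points, which exist only beyond the mean-field collapse threshold. Their fate at finite temperature has been an open question. Here we answer it for a mixture near the threshold, with arbitrary masses, intraspecies couplings and population imbalance. We show that at every nonzero temperature in the dilute regime the coexistence ends at exactly two tricritical points, and we give a closed equation for them. On the unstable side of the threshold, the tricritical lines start from the known quantum critical points. They also exist on the stable side, where the ground state has no liquid and the critical condensate densities initially grow as $T^2$. Along the lines we find critical opalescence and a sound velocity that vanishes linearly with the minority condensate density.

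***Introduction.*** Quantum fluctuations can turn a collapsing Bose mixture into a self-bound liquid [1]. He, Li, Yi and Yu showed that this liquid coexists with a gas of the excess species, and that the coexistence ends at two quantum critical points [2]. Related ground-state transitions occur in repulsive [3] and Rabi-coupled [4] mixtures. The analysis of Ref. [2] is restricted to zero temperature and to mean-field-unstable couplings, and it leaves the role of thermal fluctuations open.

Much less is known at finite temperature. Heating destabilizes the zero-pressure droplet [5,6]. Tricritical points have been found in mean-field models of mixtures [7] and in a single-component gas with three-body repulsion [8]. The closest work is the Monte Carlo study of Spada, Pilati and Giorgini, who established liquid-vapor coexistence for a symmetric, balanced, mean-field-unstable mixture [9]. They stress that the condensed regime lacks a well-founded analytical theory, because the Bogoliubov sound velocity is complex, and they leave asymmetric mixtures as an open problem.

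In this work, we expand about the collapse threshold, where the spectrum is real, and treat quantum and thermal fluctuations together. A positivity property of the resulting grand potential fixes the phase diagram for every mass ratio and temperature. The critical points of Ref. [2] turn out to be the $T=0$ ends of two tricritical lines. Mean-field instability is not needed for these lines to exist.

***Liquid-Gas Coexistence.*** Consider two species in three dimensions, with masses $m_i$ and couplings $g_{ii}=4\pi a_{ii}/m_i>0$ and $g_{12}<0$. We set $\hbar=k_B=1$ and define
$$w_i=\sqrt{g_{ii}},\qquad g=w_1w_2,\qquad \lambda=w_2/w_1,\qquad \delta\tilde g=1+g_{12}/g .$$
Mean-field collapse occurs for $\delta\tilde g<0$. Our small parameter is $\eta=\max(|\delta\tilde g|,a/\ell_T)$, where $a$ and $m$ are a typical scattering length and mass, and $\ell_T=\sqrt{2\pi/mT}$. The ratios $m_2/m_1$ and $\lambda$ are fixed but arbitrary.

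We write the chemical potentials as
$$\mu_1=w_1(\nu/2+h),\qquad \mu_2=w_2(\nu/2-h).$$
The strong part of the interaction locks the condensate densities $\rho_i$ to $w_1\rho_1-w_2\rho_2=h$. This leaves one soft variable [1–3], which we take to be $s=\min(w_1\rho_1,w_2\rho_2)$. The gas has $s=0$ and contains at most one condensate. The liquid has $s>0$ and contains two.

To leading order in $\eta$, the grand potential per volume is (Sec. 1.1 of the Supplemental Material)
$$\Omega=\Omega_0+f(s)-\nu s,\qquad f(s)=\delta\tilde g\,s(s+|h|)+\Phi(x_1,x_2),\tag{1}$$
$$\Phi=\int_{\mathbf k}\Big[\frac T2\sum_\omega\ln(1+\Pi)-\frac{x_1+x_2}{2}+\frac12\sum_{i,j}\frac{x_ix_j}{\epsilon_i+\epsilon_j}\Big].\tag{2}$$
Here $\Omega_0$ is independent of $s$, $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, $\omega\in2\pi T\mathbb Z$, and
$$x_i=g_{ii}\rho_i,\qquad \epsilon_i=\frac{k^2}{2m_i},\qquad b_i=\frac{2\epsilon_i}{\omega^2+\epsilon_i^2},\qquad \Pi=x_1b_1+x_2b_2 .$$
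At $T=0$ the sum becomes an integral, and $\Phi$ is the Lee-Huang-Yang energy.

At fixed $h$, $\Pi$ is linear in $s$ with the positive slope $B=w_1b_1+w_2b_2$. Therefore
$$f''=2\delta\tilde g-K,\qquad K(x_1,x_2)=\int_{\mathbf k}\Big[\frac T2\sum_\omega\frac{B^2}{(1+\Pi)^2}-\sum_{i,j}\frac{w_iw_j}{\epsilon_i+\epsilon_j}\Big],\tag{3}$$
$$f'''=T\sum_\omega\int_{\mathbf k}\frac{B^3}{(1+\Pi)^3}>0.\tag{4}$$
Inequality (4) leads to our main result, proved in Sec. 1.2. Let $T>0$ with $\delta\tilde g$ of either sign or zero, or let $T=0$ with $\delta\tilde g<0$. Then the potential (1) has the following properties.

**(i)** Each of the equations
$$K(x_1^{c},0)=2\delta\tilde g,\qquad K(0,x_2^{c})=2\delta\tilde g\tag{5}$$
has exactly one positive root.

**(ii)** At fixed $h$, increasing $\nu$ produces exactly one transition. It is first order for $-x_2^c/w_2<h<x_1^c/w_1$ and continuous otherwise. In the first case $s$ jumps from zero to the unique positive root $s_L$ of
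$$\int_0^{s_L}s\,(2\delta\tilde g-K)\,ds=0.\tag{6}$$

**(iii)** At both ends of this interval, $f''(0)=0$ and $f'''(0)>0$, and the jump vanishes linearly in $h$.

The coexistence thus ends at exactly two tricritical points, with majority condensate densities $\rho_i^c=x_i^c/g_{ii}$. For no mass ratio are they preempted by another transition. At $T>0$ the two single-condensate gases are separated by a narrow window of normal vapor, bounded by two critical end points on the first-order line (Sec. 1.3).

For equal masses, $K$ depends only on $\Lambda=x_1+x_2$. Then $x_1^c=x_2^c=\Lambda_c$, and Eq. (5) becomes
$$\delta\tilde g=\frac{4\bar a}{\pi}\sqrt{m\Lambda_c}\,\big[I(T/\Lambda_c)-1\big],\qquad \bar a=(\sqrt{a_{11}}+\sqrt{a_{22}})^2,\tag{7}$$
$$I(\theta)=\frac{\sqrt2}{8}\int_0^\infty dy\,\frac{(\bar y-1)^{3/2}(3\bar y+2)}{\bar y^{3}\,(e^{y/\theta}-1)},\qquad \bar y=\sqrt{1+y^2}.\tag{8}$$
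Setting $T=0$ gives $\rho_1^c=\pi\delta\tilde g^2/[64a_{11}^3(1+\lambda)^4]$, the result of Ref. [2]. That density vanishes at the threshold $\delta\tilde g=0$. At $T>0$ the threshold instead gives $I=1$, or
$$g_{ii}\rho_i^c\approx0.288\,T,\tag{9}$$
with a coefficient independent of all couplings.

On the stable side the ground state has no liquid-gas transition, but any nonzero temperature creates one. For $a/\ell_T\ll\delta\tilde g\ll1$ and arbitrary masses, we find
$$\rho_i^c=\frac{z_c^2}{4\pi a_{ii}},\qquad z_c=\frac{T}{\delta\tilde g}\big(\sqrt{m_1a_{11}}+\sqrt{m_2a_{22}}\big)^2.\tag{10}$$
In terms of $z=\sqrt{4\pi(a_{11}\rho_1+a_{22}\rho_2)}$, the spinodal is $z=z_c$, and the coexisting liquid and gas obey
$$3(z_L+z_G)^2=4z_c\,(z_L+2z_G).\tag{11}$$
In this limit the mechanism is that of classical fluctuation-induced first-order transitions [10], which a symmetry-breaking field can make continuous [11]. Equation (5) describes the whole crossover between this mechanism and the quantum one.

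***Tricriticality.*** We focus on the line where species 2 is the minority. There $s=w_2\rho_2$, and
$$\Omega=\Omega_G+r\rho_2+\tfrac12u_2\rho_2^2+\tfrac16u_3\rho_2^3+\dots,\tag{12}$$
with $r=w_2[f'(0)-\nu]$, $u_2=w_2^2f''(0)$ and $u_3=w_2^3f'''(0)>0$. This structure survives fluctuations beyond Eq. (1), and the tricritical exponents are classical up to logarithms of relative weight $O(\eta^3)$ (Sec. 3.1).

Let $U=u_2+u_3\rho_2$ be the curvature of $\Omega$ in the liquid. It equals $u_3\rho_2$ on the path $u_2=0$. On the coexistence boundary, where $\rho_2=-3u_2/2u_3$, it equals $u_3\rho_2/3$. The singular parts of the susceptibilities and static structure factors are
$$\frac{\partial n_i}{\partial\mu_j}\simeq\frac{v_iv_j}{U},\qquad \sqrt{n_in_j}\,S_{ij}(q)\simeq\frac{T\,v_iv_j}{U(1+q^2\xi^2)},\qquad \xi=\frac1{2\sqrt{m_2\rho_2U}},\tag{13}$$
where $n_i$ are the total densities and $(v_1,v_2)=(\lambda,1)$ at leading order. At $T=0$, $S_{ij}$ vanishes as $q\to0$ [2]. At any $T>0$, both $\xi$ and the majority structure factor $S_{11}(0)$ diverge as $1/\rho_2$. The mixture therefore shows critical opalescence.

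A signature of the quantum critical point is a sound velocity linear in the minority density [2]. At $T>0$ the liquid has three hydrodynamic sounds. We show in Sec. II that exactly one of them softens, with velocity
$$c_-\simeq\frac{\sqrt{R_{22}\,U}}{|v_2-n_2v_3/\sigma|}.\tag{14}$$
Here $R_{22}$ is the minority phase stiffness, $\sigma$ is the entropy density, and $(v_1,v_2,v_3)=-\partial r/\partial(\mu_1,\mu_2,T)$. This relation includes superfluid drag and the motion of the normal fluid.

In the dilute limit Eq. (14) reduces to $c_-=\sqrt{\rho_2U/m_2}$, which is $\rho_2\sqrt{u_3/m_2}$ on the path $u_2=0$. The linear softening thus holds along the whole tricritical line, with the condensate density in place of the total density.

The way the line leaves the quantum critical point needs separate care. For equal masses, $\delta\tilde g<0$ and $T\ll\Lambda_c$, its chemical potential is (Sec. 3.3)
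$$\mu_1^c(T)-\mu_1^c(0)\simeq-3(g+g_{22})\frac{\zeta(3/2)}{\ell_T^3}+\frac{\pi^4T^4}{24\Lambda_c^3}.\tag{15}$$
The second term follows from Eq. (7). The first is of higher order in $\eta$, but it dominates for $T/\Lambda_c\ll|\delta\tilde g|^{2/5}$. The line is therefore reentrant: heating first narrows the coexistence interval and then widens it.

***Density Profiles.*** In a large box, coexistence appears as a flat-top liquid in a uniform gas. Near the tricritical line, the profile along the interface normal $X$ and the surface tension $\gamma$ are
$$\rho_2(X)=\frac{\rho_2^L}{1+e^{X/\xi}},\qquad \rho_1(X)=\rho_1^G+\lambda\rho_2(X),\qquad \gamma=(\rho_2^L)^2\sqrt{\frac{u_3}{48m_2}}.\tag{16}$$
These have the form known for a liquid stabilized by three-body forces [12], with $u_3$ now given by Eq. (4).

As an illustration, take the mass of $^{39}$K with $a_{11}=74a_0$ and $a_{22}=34a_0$, where $a_0$ is the Bohr radius, so that $\lambda=0.68$. Equation (7) and its series (S5) give the following leading-order values of $\rho_1^c$, in units of $10^{13}\,\mathrm{cm}^{-3}$.

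| $\delta\tilde g$ | $-0.02$ | $0$ | $+0.05$ |
|---|---|---|---|
| $T=0$ | 4.1 | no coexistence | no coexistence |
| $T=100$ nK | 9.2 | 4.7 | 1.4 |

Thermal effects are large at ordinary experimental temperatures. On the stable side the transition occurs at low density, which should reduce three-body loss.

***Discussion.*** We have determined where and how liquid-gas coexistence terminates in a dilute Bose mixture near collapse, for all temperatures in that regime, all masses, and both signs of $\delta\tilde g$. Statements (i)–(iii) are exact properties of the potential (1). The potential itself is the leading term of a controlled loop expansion, with the same status as the Lee-Huang-Yang theory of droplets. It is not a rigorous many-body bound. Equation (14) applies to collisional sound.

The expansion does not reach the temperature at which coexistence disappears altogether. Reference [9] finds $ma^2T=0.0138(8)$ and $0.0113(9)$ for this temperature at $\delta\tilde g=-0.2$ and $-0.1$. There the thermal correction to $\delta\tilde g$ in Eq. (S5) is $3|\zeta(1/2)|\bar a/\ell_T\approx0.8$, which is not small. Our results imply that this temperature stays finite as $\delta\tilde g\to0$, consistent with its weak observed dependence on $\delta\tilde g$. The same Monte Carlo method could test the coexistence predicted for $\delta\tilde g\ge0$.

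---

# Supplemental Material

We derive the phase diagram in Sec. I, the sound velocity in Sec. II, and the remaining critical properties in Sec. III. Orders in $\eta$ are quoted in units where the masses and scattering lengths are of order one.

## I. Phase Diagram

### 1.1 Grand Potential

Split the Euclidean action as $S=S_0+S_1$, with
$$S_0=\int d\tau\,d^3r\,\Big[\sum_i\psi_i^*\Big(\partial_\tau-\frac{\nabla^2}{2m_i}\Big)\psi_i+\frac12\big(w_1|\psi_1|^2-w_2|\psi_2|^2-h\big)^2-\frac{h^2}2\Big],$$
$$S_1=\int d\tau\,d^3r\,\Big[g\,\delta\tilde g\,|\psi_1|^2|\psi_2|^2-\frac\nu2\big(w_1|\psi_1|^2+w_2|\psi_2|^2\big)\Big].$$
The relevant regime is $T,h,\rho_i\sim\eta^2$, $\nu\sim\eta^3$ and $\delta\tilde g=O(\eta)$. The limits $T\ll\eta^2$ are treated in Secs. 1.5 and 3.3.

Measure lengths in units of $\eta^{-1}$, times in units of $\eta^{-2}$ and fields in units of $\eta$. Then $S_0$ acquires the prefactor $1/\eta$, while $S_1$ is of order one. So $\eta$ counts loops, and $S_1$ enters at the same order as the one-loop term of $S_0$.

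The minima of $S_0$ form the flat valley $w_1\rho_1-w_2\rho_2=h$. The position in the valley is selected by $S_1$ together with the Gaussian fluctuations of $S_0$. This is the flat-direction method of Gildener and Weinberg [13], and at $T=0$ it is Petrov's prescription [1]. Since we expand about true minima of $S_0$, the Bogoliubov energies $E_\pm$ are real. They satisfy
$$
\begin{aligned}
\prod_\pm(\omega^2+E_\pm^2)&=\prod_i(\omega^2+\epsilon_i^2+2x_i\epsilon_i)-4x_1x_2\epsilon_1\epsilon_2\\
&=(1+\Pi)\prod_i(\omega^2+\epsilon_i^2).
\end{aligned}\tag{S1}
$$
With the usual renormalization of the contact couplings, the Gaussian contribution is
$$\int_{\mathbf k}\Big[T\sum_\pm\ln\Big(2\sinh\frac{E_\pm}{2T}\Big)-\sum_i\frac{\epsilon_i+x_i}{2}+\frac12\sum_{i,j}\frac{x_ix_j}{\epsilon_i+\epsilon_j}\Big].$$
We now use Eq. (S1) and the identity
$$\ln\frac{\sinh(E/2T)}{\sinh(\epsilon/2T)}=\frac12\sum_\omega\ln\frac{\omega^2+E^2}{\omega^2+\epsilon^2}.$$
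The Gaussian contribution becomes $\Phi-P_{\rm id}$, where $P_{\rm id}(T)$ is the pressure of two saturated ideal gases.

Adding the classical terms gives Eq. (1), with $\Omega_0=-h^2/2-\nu|h|/2-P_{\rm id}$. The terms that depend on $s$ are $O(\eta^5)$. The omitted terms, including three-body ones, are $O(\eta^6)$ up to a logarithm.

### 1.2 Proof of Statements (i)–(iii)

*Smoothness and monotonicity.* The ratio $b_1/b_2$ lies between $m_1/m_2$ and $m_2/m_1$. Hence, for $x=(x_1,x_2)\ne0$ in the closed positive quadrant, $b_i/(1+\Pi)$ is bounded in $k$ and $\omega$, locally uniformly in $x$. Also,
$$T\sum_{\omega\ne0}b_i\le\int\frac{d\omega}{2\pi}\,b_i=1 .$$
The frequency sums in $K$ and in all its $x$ derivatives are therefore bounded at small $k$. The subtraction in Eq. (3) is $O(k^{-2})$, which is integrable there.

At large $k$ we use
$$\frac12\int\frac{d\omega}{2\pi}\,b_ib_j=\frac1{\epsilon_i+\epsilon_j}.\tag{S2}$$
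The corresponding Matsubara sum differs from this integral by an exponentially small amount. Sums containing three or more factors $b_i$ are $O(k^{-4})$. Thus $K$ is finite and smooth for $x\neq0$, and
$$\frac{\partial K}{\partial x_i}=-T\sum_\omega\int_{\mathbf k}\frac{B^2\,b_i}{(1+\Pi)^3}<0.\tag{S3}$$

*Limits.* Let $x$ increase without bound, either along an axis or along a line of fixed $h$. At each $k$ the sum in Eq. (3) decreases to zero. The subtraction alone has a divergent integral, so $K\to-\infty$ by monotone convergence.

For $x\to0$ at $T>0$, we separate the term $\omega=0$. In it, $b_i=4m_i/k^2$ and $\Pi=4z^2/k^2$, with $z^2=m_1x_1+m_2x_2$. Since $\int_{\mathbf k}(k^2+4z^2)^{-2}=1/(16\pi z)$,
$$K=\frac{T\,(w_1m_1+w_2m_2)^2}{2\pi z}+K_1(x).\tag{S4}$$
The remainder $K_1$ contains the nonzero frequencies and the subtraction. It is finite at $x=0$, so $K\to+\infty$.

At $T=0$, Eq. (S2) shows that $K<0$, and rescaling $k$ and $\omega$ shows that $K$ is homogeneous of degree $1/2$ in $x$.

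Along either axis, $K$ therefore decreases strictly from $+\infty$ to $-\infty$ when $T>0$, and from $0$ to $-\infty$ when $T=0$. This proves (i). It also shows that $f$ is convex when $T=0$ and $\delta\tilde g\ge0$, so that no coexistence occurs there.

*Maxwell construction.* At $s=0$ we have $x=(w_1h,0)$ for $h\ge0$ and $x=(0,-w_2h)$ for $h\le0$. By Eq. (S3), $f''(0)<0$ precisely on the interval stated in (ii). For $h=0$ and $T>0$, $f''$ diverges as $-s^{-1/2}$. This is integrable, so $f'(0)$ is still finite. In all cases $f''$ increases strictly with $s$ and tends to $+\infty$.

If $f''(0)\ge0$, then $f$ is strictly convex. The minimizer of $f-\nu s$ leaves zero continuously at $\nu=f'(0)$.

If $f''(0)<0$, consider the chord slope $C(s)=[f(s)-f(0)]/s$. Its derivative is $J(s)/s^2$, where
$$J(s)=sf'(s)-f(s)+f(0)=\int_0^s s'f''(s')\,ds' .$$
The function $J$ decreases from zero until $f''$ changes sign, and then increases to $+\infty$. It has exactly one positive zero $s_L$, and $f''>0$ for $s\ge s_L$. Hence $C$ has a unique global minimum,
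$$\nu_*=C(s_L)=f'(s_L)<f'(0).$$

For $\nu<\nu_*$, the only minimizer of $f-\nu s$ is $s=0$. At $\nu=\nu_*$, the points $0$ and $s_L$ are degenerate. For $\nu>\nu_*$, every $s<s_L$ gives a higher value than $s_L$, so the minimizer is the unique root of $f'=\nu$ beyond $s_L$. This root varies smoothly with $\nu$ because $f''>0$ there. This proves (ii).

*Ends of the interval.* Near $h_c=x_1^c/w_1$, Eq. (S3) gives $f''(0)\simeq A(h-h_c)$ with $A>0$. Expanding $J$ and using Eq. (4) gives
$$s_L\simeq-\frac{3f''(0)}{2f'''(0)}\propto h_c-h .$$
The other end follows by exchanging the species. This proves (iii).

### 1.3 Normal Vapor and Critical End Points

The gas changes character in the narrow range $h=O(\eta^3)$. Let $n_i^T=\zeta(3/2)(m_iT/2\pi)^{3/2}$. With no condensate, the Hartree-Fock gaps are
$$\Delta_i=2g_{ii}n_i^T+g_{12}n_{3-i}^T-\mu_i .$$
They are $O(\eta^3)$. Their feedback on the thermal densities is of relative order $\sqrt{\Delta_i/T}\sim\sqrt\eta$.

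At $h=0$, Eq. (2) gives $f'(0)=w_1n_1^T+w_2n_2^T$. On the first-order line, to leading order,
$$\frac{\Delta_1}{w_1}+\frac{\Delta_2}{w_2}=f'(0)-\nu_*\equiv W>0,\qquad \frac{\Delta_1}{w_1}-\frac{\Delta_2}{w_2}=3(w_1n_1^T-w_2n_2^T)-2h .$$
Both gaps are positive on an interval of $h$ of length $W$. There the liquid coexists with a normal vapor.

At the end where $\Delta_1=0$, species 2 induces an attraction $g_{12}^2\,\partial n_2/\partial\mu_2\sim T/\sqrt{\Delta_2}=O(\sqrt\eta)$ between atoms of species 1. This is small compared with $g_{11}$. Species 1 therefore condenses continuously, and its condensation line meets the first-order line at a critical end point. The same holds where $\Delta_2=0$. At $T=0$ these points reduce to the evaporation thresholds $\mu_i=0$ of the self-bound liquid.

### 1.4 Case with Equal Masses

Now $E_-=\epsilon$ and $E_+=\sqrt{\epsilon^2+2\Lambda\epsilon}$. We integrate the thermal part by parts and drop terms independent of $\Lambda$, obtaining
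$$\Phi=\frac{8m^{3/2}}{15\pi^2}\Lambda^{5/2}-\frac{(2m)^{3/2}}{6\pi^2}\int_0^\infty dE\,\frac{(Q-\Lambda)^{3/2}}{e^{E/T}-1},\qquad Q=\sqrt{\Lambda^2+E^2}.$$
Equations (7) and (8) follow from $K=-(4\pi\bar a/m)\,\partial_\Lambda^2\Phi$ and
$$\partial_\Lambda^2(Q-\Lambda)^{3/2}=\frac{3(Q-\Lambda)^{3/2}(3Q+2\Lambda)}{4Q^3}.$$
For small $\theta$, Eq. (8) gives $I\simeq\pi^4\theta^4/48$.

A convergent series is available for $t=\Lambda_c/2\pi T<1$. In the terms of Eq. (3) with $\omega\neq0$, expand
$$\frac{4\epsilon^2}{(\omega^2+\epsilon^2+2\Lambda\epsilon)^2}=\sum_{j\ge0}(j+1)\frac{4\epsilon^2(-2\Lambda\epsilon)^j}{(\omega^2+\epsilon^2)^{j+2}}.$$
Each momentum integral is a beta function times $|\omega|^{-j-1/2}$, so the frequency sum gives $\zeta(j+\frac12)$. For $j=0$ the subtraction removes the corresponding frequency integral, by Eq. (S2), and leaves $\zeta(\frac12)$. Adding the static term of Eq. (S4), we find
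$$
\begin{aligned}
\frac{\ell_T\,\delta\tilde g}{\bar a}&=\frac1{\sqrt t}+\frac{2\sqrt2}{\pi}\sum_{j\ge0}\Gamma\big(\tfrac j2+\tfrac14\big)\Gamma\big(\tfrac j2+\tfrac74\big)\,\zeta\big(j+\tfrac12\big)\frac{(-2t)^j}{j!}\\
&=\frac1{\sqrt t}+3\zeta(\tfrac12)-\tfrac52\zeta(\tfrac32)\,t+\tfrac{21}8\zeta(\tfrac52)\,t^2-\dots
\end{aligned}\tag{S5}
$$
The right side vanishes at $t\approx0.0458$, which gives Eq. (9). For the table, $\bar a/\ell_T\approx0.0125$, and the three roots are $t\approx0.090$, $0.0458$ and $0.0139$.

### 1.5 Stable Side at Low Temperature

For $x_i\ll T$, dimensional analysis gives $K_1=O(a/\ell_T)$ in Eq. (S4). When $\delta\tilde g\gg a/\ell_T$ this is negligible, and
$$f''=2\delta\tilde g\,(1-z_c/z),$$
with $z_c$ as in Eq. (10). The assumption $x_i\ll T$ is consistent, since $x_i^c/T\sim[a/(\ell_T\delta\tilde g)]^2$.

At fixed $h$ we have $s\propto z^2-z_G^2$. Equation (6) becomes
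$$0=\int_{z_G}^{z_L}(z^2-z_G^2)(z-z_c)\,dz=(z_L-z_G)^2\Big[\frac{(z_L+z_G)^2}{4}-\frac{z_c(z_L+2z_G)}{3}\Big],$$
which is Eq. (11).

The expansion remains controlled as $T\to0$ at fixed small $\delta\tilde g$. The nonzero frequencies shift the chemical potentials and change the couplings by a relative amount $O(a/\ell_T)$. The remaining static theory has loop parameter $maT/z$, which is $O(\delta\tilde g)$ at $z\sim z_c$. In this limit the thermal cloud need not be small, and the total densities are $n_i\simeq\rho_i+n_i^T$.

## II. Hydrodynamic Approach

### 2.1 Three Sound Modes

We use the linearized three-velocity hydrodynamics of Andreev and Bashkin [14]. Let $\phi_i$ be the condensate phases, $\mathbf v_n$ the normal velocity, and $R_{ij}$ the symmetric positive stiffness matrix. The particle and entropy currents are
$$\mathbf J_i=N_i\mathbf v_n+\sum_jR_{ij}\nabla\phi_j,\qquad \mathbf J_3=\sigma\mathbf v_n,$$
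where $N_i=n_i-\sum_jR_{ij}m_j$ are the normal densities.

Set $Y=(\mu_1,\mu_2,T)$, $N=(N_1,N_2,\sigma)$ and $\varrho=m_1N_1+m_2N_2$. The Josephson relations and the momentum balance read
$$\partial_t\nabla\phi_i=-\nabla\mu_i,\qquad \partial_t\sum_im_i\mathbf J_i=-\sum_in_i\nabla\mu_i-\sigma\nabla T .$$
Together they give $\varrho\,\partial_t\mathbf v_n=-\sum_aN_a\nabla Y_a$. Hence
$$\partial_t\mathbf J_a=-\sum_bM_{ab}\nabla Y_b,\qquad M=\begin{pmatrix}R&0\\0&0\end{pmatrix}+\frac{NN^{\mathsf T}}{\varrho}.$$
Let $\chi=\partial(n_1,n_2,\sigma)/\partial Y$. The three continuity equations become $\chi\,\partial_t^2Y=M\nabla^2Y$. The inverse squared sound velocities are therefore the eigenvalues of $\chi M^{-1}$, all of which are positive.

### 2.2 Softening of the Slowest Mode

Differentiating the minimum of Eq. (12) twice with respect to $Y$ gives
$$\chi=\frac{vv^{\mathsf T}}{U}+O(1),\qquad v_a=-\frac{\partial^2\Omega}{\partial Y_a\,\partial\rho_2}\simeq-\frac{\partial r}{\partial Y_a}.\tag{S6}$$
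Inverting $M$ gives the quadratic form
$$J^{\mathsf T}M^{-1}J=\frac{\varrho J_3^2}{\sigma^2}+\sum_{i,j}\Big(J_i-\frac{N_iJ_3}{\sigma}\Big)(R^{-1})_{ij}\Big(J_j-\frac{N_jJ_3}{\sigma}\Big).$$
As $\rho_2\to0$, both $R_{22}$ and $R_{12}$ are $O(\rho_2)$, while $R_{11}$ stays finite and $N_2\to n_2$. Thus
$$M^{-1}=\frac{ee^{\mathsf T}}{R_{22}}+O(1),\qquad e=(0,1,-n_2/\sigma).$$

It follows that $\operatorname{tr}(\chi M^{-1})\simeq(v\cdot e)^2/(UR_{22})$. Both singular parts have rank one, so the Cauchy-Binet formula shows that every $2\times2$ minor of $\chi M^{-1}$ is $O(1/UR_{22})$. The product of the two largest eigenvalues is then at most of the order of the trace. Exactly one eigenvalue diverges, and it equals the trace at leading order. This is Eq. (14).

In the dilute limit, $R_{22}\simeq\rho_2/m_2$, $v_2\simeq1$, $n_2/\sigma=O(1)$ and $v_3=O(a/\ell_T)$. Therefore $v\cdot e\simeq1$ and $c_-^2=\rho_2U/m_2$.

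As a check, take equal masses, $T\to0$, and the path $\rho_1=\rho_1^c$. Then $U=g_{22}^2|\delta\tilde g|\rho_2/\Lambda_c$, which reproduces the slope of $c_-$ found in Ref. [2].

## III. Critical Behavior along the Tricritical Lines

### 3.1 Stability against Higher-Order Fluctuations

One-loop theories of Bose condensation can produce spurious first-order jumps inside the fluctuation region. We check that this does not happen here.

Away from the ends of the first-order line, the barrier in $\Omega$ is of order $\eta^5$ and the correlation length is $\xi\sim\eta^{-3/2}$. The barrier per correlation volume, in units of $T$, is $\eta^5\xi^3/T\sim\eta^{-3/2}\gg1$. The jump therefore lies far outside the fluctuation region.

Near $h_c$, choose a cutoff $k_0$ with $\eta^{3/2}\ll k_0\ll\eta$. Integrate out everything except the static components of $\psi_2$ and $\phi_1$ with $k<k_0$. This step has no infrared singularities, because the majority amplitude has inverse correlation length $2z\sim\eta$ and the nonstatic modes have $|\omega|\ge2\pi T$. It gives the local free-energy density
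$$\frac{|\nabla\psi_2|^2}{2m_2}+r|\psi_2|^2+\frac{u_2}2|\psi_2|^4+\frac{u_3}6|\psi_2|^6+\frac{R_{11}}2(\nabla\phi_1)^2+\dots,\tag{S7}$$
with coefficients smooth in $h$, $\nu$ and $T$.

Since $B/(1+\Pi)$ is bounded, the modes below $k_0$ contribute only a fraction $O(k_0^3/\eta^3)$ of the natural size of $K$ and $f'''$. Higher loops are smaller by a factor $\eta$, up to logarithms. The coefficients in Eq. (S7) thus agree with those of Eq. (12) at leading order. In particular, the simple zero of $u_2$ and the sign of $u_3$ persist.

At the Gaussian fixed point in three dimensions, $\psi_2$ and $\phi_1$ have scaling dimension $1/2$. The drag term $\operatorname{Im}(\psi_2^*\nabla\psi_2)\cdot\nabla\phi_1$ has dimension $7/2$. The terms $|\psi_2|^2(\nabla\phi_1)^2$, $(\nabla|\psi_2|^2)^2$ and $|\psi_2|^8$ have dimension 4. All of these are irrelevant, so the majority phase decouples.

What remains is the $O(2)$ tricritical theory, with dimensionless coupling $m_2^3T^2u_3=O(\eta^3)$. A small positive coupling of this kind is marginally irrelevant, and the exponents are classical up to logarithms [15]. On the coexistence boundary the Ginzburg parameter is
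$$m_2^2TU\xi\sim\sqrt{m_2^3T^2u_3}=O(\eta^{3/2}).$$
It stays small all the way to the tricritical point.

### 3.2 Correlations and Interface

The susceptibilities in Eq. (13) are components of Eq. (S6). By Eq. (S7), a static fluctuation of $\rho_2$ with wave number $q$ costs
$$\frac12\Big(U+\frac{q^2}{4m_2\rho_2}\Big)|\delta\rho_2|^2 .$$
It changes the densities by $\delta n_i=v_i\,\delta\rho_2$. Equipartition then gives $S_{ij}(q)$ and $\xi$ in Eq. (13).

At coexistence, $\Omega-\Omega_G=u_3\rho_2(\rho_2-\rho_2^L)^2/6$. A planar interface obeys $(\partial_X\sqrt{\rho_2})^2/2m_2=\Omega-\Omega_G$, that is,
$$\partial_X\rho_2=-2\sqrt{m_2u_3/3}\;\rho_2\,(\rho_2^L-\rho_2).$$
Solving this equation and evaluating $\gamma=2\int(\Omega-\Omega_G)\,dX$ gives Eq. (16).

### 3.3 Approach to the Quantum Critical Point

For $\delta\tilde g<0$ and $T\ll\Lambda_c$, the minority atoms form a dilute gas of polarons. Their two- and three-body couplings are the $T=0$ values of $u_2$ and $u_3$.

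Son, Stephanov and Yee showed that, in a dilute Bose gas near $u_2=0$, the thermal cloud replaces $u_2$ by $u_2+3u_3n_2^T$ [8, Eq. (58)]. The coefficient comes from the nine single contractions of $u_3|\psi_2|^6/6$. Vertices with additional derivatives carry additional powers of $T/\Lambda_c$.

For equal masses, with $K'=\partial K/\partial\Lambda$,
$$u_2=w_2^2\,|K'|\,(w_1h-\Lambda_c),\qquad u_3=w_2^3\,(w_1+w_2)\,|K'| .$$
Since $\mu_1\simeq w_1h$, the thermal cloud shifts the zero of the quartic coupling by $\delta\mu_1=-3(g+g_{22})\,n_2^T$.

The majority phonons enter through $I\simeq\pi^4\theta^4/48$ in Eq. (7). They give $\delta\mu_1=2\Lambda_cI=\pi^4T^4/(24\Lambda_c^3)$. The sum of the two shifts is Eq. (15).
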